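# A short proof of Schnell's theorem on the closure of a unipotent local system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schnell proved that the closure of a unipotent integral local system in Deligne's canonical extension is analytic, with locally toric normalization. We derive this from two short lemmas of linear algebra. The key finiteness statement, previously obtained by an asymptotic analysis of sequences, follows from Cramer's rule and comes with a polynomial bound.

## 1. Introduction

Let $\overline M$ be a complex manifold, and let $M\subset\overline M$ be the complement of a normal crossing divisor. Let $\mathcal H$ be a local system of finitely generated free $\mathbb Z$-modules on $M$, with unipotent local monodromy along the divisor. Let $\mathbf V$ be the total space of Deligne's canonical extension [D] of $\mathcal H\otimes\mathcal O_M$ to $\overline M$. The total space $T$ of $\mathcal H$ is a subset of $\mathbf V$. Write $\overline T$ for its closure.

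**Theorem** (Schnell [S1, Theorem 1]).

1. $\overline T$ is an analytic subset of $\mathbf V$. We give it the reduced structure.
2. The projection $p:\overline T\to\overline M$ is holomorphic, and $p^{-1}(M)=T$.
3. The normalization of $\overline T$ is locally toric, that is, locally isomorphic to an open subset of a normal toric variety.

### Previous work

The simplest proof known to me is Schnell's own; numbering and comparisons refer to the arXiv version of [S1]. He splits $T$ locally into sheets and proceeds in two stages.

- In §4 he determines all limit points, in six steps. He passes repeatedly to subsequences, separates the imaginary parts of the variables by rate of growth following Cattani, Deligne and Kaplan [CDK], and runs a descending induction on multi-indices. This gives the necessary finiteness of sheets.
- In §5 he finds equations for the closure of one sheet, in eight steps. A second induction inverts an orbit map, and the description of limit points shows that the equations have no extra solutions. The toric structure is then read off in §6.

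Later analyticity theorems of Schnell [S2, S3] and of Kato, Nakayama and Usui [KNU] concern related closures. They assume a variation of Hodge structure, which the theorem above does not.

### What is new

We give a new proof of the full theorem. It uses no subsequences, rates of growth, induction, or prior description of limit points. Both stages are replaced by one observation: *a unipotent operator in a commutative algebra is determined on a cyclic subspace by its value on a generator, and its square root and logarithm are polynomials in it.*

- The square root, together with Cramer's rule, gives finiteness (Lemma 1). The resulting polynomial bound appears to be new.
- The logarithm inverts the orbit map by a formula (Lemma 2). One change of coordinates then turns a whole sheet into a product, whose closure is immediate.

The division into sheets, and the idea of combining a polynomial inverse with a monomial map, are Schnell's. Bounding the length of an integral polyvector below by $1$ is a standard device in the geometry of numbers and in unipotent dynamics; see for example [KM].

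### Standard facts used

Besides the local construction of the canonical extension, we use two textbook facts.

**(N)** The normalization of a reduced complex space $Z$ is characterized as follows. It is a finite holomorphic map from a normal space to $Z$ that is an isomorphism outside a nowhere dense analytic subset of $Z$ with nowhere dense preimage. It commutes with restriction to open subsets and with products with a manifold [GR, Chapter 8].

**(T)** Let $G\subset(\mathbb C^*)^r$ be an algebraic subtorus. Its closure $X$ in $\mathbb C^r$ is an affine variety with $X\cap(\mathbb C^*)^r=G$. The normalization $Y\to X$ is a finite map from a normal affine toric variety, and it is an isomorphism over $G$ [CLS, §§1.1, 1.3]. Here closure and normalization are the same in the algebraic and analytic senses [SGA1, Exposé XII].

## 2. The local model

Take a chart $\Delta^r\times\Delta^{n-r}$ of $\overline M$ in which the divisor is $t_1\cdots t_r=0$. Let $d$ be the rank of $\mathcal H$; we may assume $d\ge1$. The logarithms of the local monodromies are commuting nilpotent rational $d\times d$ matrices $N_1,\dots,N_r$, with $e^{N_j}\in GL_d(\mathbb Z)$. For $z\in\mathbb C^r$ put
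$$N(z)=\sum_j z_jN_j,\qquad \mathbf e(z)=(e^{2\pi iz_1},\dots,e^{2\pi iz_r}).$$

With the appropriate sign convention for the $N_j$, the canonical extension has a frame obtained by applying $e^{-N(z)}$ to a multivalued flat integral frame, where $t=\mathbf e(z)$. In this frame, the flat section $h\in\mathbb Z^d$ has coordinates $e^{N(z)}h$. Define the *sheets*
$$S_h=\{(\mathbf e(z),\,e^{N(z)}h):z\in\mathbb C^r\}\subset\mathbb C^r\times\mathbb C^d,\qquad S=\bigcup_{h\in\mathbb Z^d}S_h .$$
Over the chart, $T$ is the product of $S\cap(\Delta^r\times\mathbb C^d)$ with $\Delta^{n-r}$. It therefore suffices to prove parts 1 and 3 for the closure $\overline S$ of $S$ in $\mathbb C^r\times\mathbb C^d$.

The pairs giving the same point of $S$ as $(z,h)$ are exactly the pairs $(z-m,\,e^{N(m)}h)$ with $m\in\mathbb Z^r$. Hence two sheets are either equal or disjoint, and every point of $S$ can be written with $\operatorname{Re}z\in[0,1]^r$.

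**Cyclic subspaces.** Let $\mathcal A=\mathbb C[N_1,\dots,N_r]$. This commutative algebra contains every $e^{N(z)}$. It is spanned by rational matrices, so we can fix a basis $\mathcal B$ of $\mathcal A$ consisting of integer matrices.

Given $h\in\mathbb Z^d$, put $E=\mathcal Ah$, and choose $A_1,\dots,A_k\in\mathcal B$ such that
$$A_1h,\dots,A_kh\quad\text{is a basis of }E.$$
Each $e^{N(z)}$ restricts to a unipotent operator on $E$. By commutativity,
$$v=e^{N(z)}h\quad\Longrightarrow\quad e^{N(z)}(A_jh)=A_jv\qquad(1\le j\le k).\tag{1}$$

We use the standard Hermitian norms on $\mathbb C^d$ and its exterior powers. Let $c$ be the largest operator norm of an element of $\mathcal B$. It does not depend on $h$.

## 3. The sheets form a locally finite family

**Lemma 1.** *There is a constant $C$ such that, for all $h\in\mathbb Z^d$ and $y\in\mathbb R^r$, the vector $v=e^{iN(y)}h$ satisfies*
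$$|h|\le C\,|v|^{d^2-d+1}.$$

*Proof.* Assume $h\neq0$. By (1), the vectors $b_j=A_jv=e^{iN(y)}A_jh$ form a basis of $E$. A unipotent operator has determinant $1$, so
$$b_1\wedge\dots\wedge b_k=A_1h\wedge\dots\wedge A_kh.$$
The right side is a nonzero element of $\bigwedge^k\mathbb Z^d$, so its norm is at least $1$. Since $|b_j|\le c|v|$, Hadamard's inequality gives $c|v|\ge1$.

For $u=\sum u_jb_j\in E$, Cramer's rule reads
$$u_j\;b_1\wedge\dots\wedge b_k=b_1\wedge\dots\wedge b_{j-1}\wedge u\wedge b_{j+1}\wedge\dots\wedge b_k .$$
Taking norms gives $|u_j|\le(c|v|)^{k-1}|u|$.

Now let $g=e^{-2iN(y)}|_E$. Because $N(y)$ and $A_jh$ are real, $g$ sends each $b_j$ to its complex conjugate. Thus $|gb_j|=|b_j|\le c|v|$, and the bound on the $u_j$ gives
$$\|g\|\le k\,(c|v|)^k\le d\,(c|v|)^d.$$

Finally, $e^{-iN(y)}|_E$ is the unipotent square root of $g$, given by the terminating binomial series. Therefore
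$$h=e^{-iN(y)}v=\sum_{m=0}^{d-1}\binom{1/2}{m}(g-1)^m v .$$
The binomial coefficients have absolute value at most $1$, so
$$|h|\le d\,(d+1)^{d-1}(c|v|)^{d(d-1)}\,|v|.\qquad\square$$

**Consequence.** *For each $R$, only finitely many sheets meet $\mathbb C^r\times\{|v|<R\}$.*

Indeed, write a point of $S$ in this set as $(\mathbf e(z),e^{N(z)}h)$, with $z=x+iy$ and $x\in[0,1]^r$. Then
$$|e^{iN(y)}h|\le R\max_{\xi\in[0,1]^r}\|e^{-N(\xi)}\|.$$
By Lemma 1, $h$ lies in a finite set depending only on $R$. Since distinct sheets are disjoint, the claim follows.

## 4. Each sheet is a product

Fix $h\in\mathbb Z^d$. Let
$$K=\{z\in\mathbb C^r:N(z)h=0\},$$
and choose a linear complement, so that $\mathbb C^r=K\oplus W$. Since $K$ is defined over $\mathbb Q$, the group $G=\mathbf e(K)$ is an algebraic subtorus of $(\mathbb C^*)^r$. Let $X$ be its closure in $\mathbb C^r$.

**Lemma 2.** *The closure $\overline{S_h}$ is analytic, and there is a biholomorphism $\overline{S_h}\cong X\times W$ taking $S_h$ to $G\times W$. Moreover, $S_h$ is exactly the part of $\overline{S_h}$ where $t_1\cdots t_r\ne0$.*

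*Proof.* For $v\in E$, define $g_v\in\operatorname{End}(E)$ by $g_v(A_jh)=A_jv$. It depends linearly on $v$. If $v=e^{N(w)}h$, then $g_v=e^{N(w)}|_E$ by (1), and taking the logarithm gives
$$N(w)h=\sum_{m=1}^{d-1}\frac{(-1)^{m+1}}m\,(g_v-1)^mh .$$
The right side is a polynomial in $v$, and the linear map $w\mapsto N(w)h$ is injective on $W$. Composing with a linear left inverse of that map, we obtain a polynomial map $\lambda:E\to W$ with
$$\lambda(e^{N(w)}h)=w\qquad(w\in W).$$
Hence
$$O:=\{e^{N(w)}h:w\in W\}=\{v\in E:\ e^{N(\lambda(v))}h=v\}$$
is a closed algebraic subset of $E$, and $\lambda:O\to W$ is an isomorphism.

Write $z=\kappa+w$ with $\kappa\in K$ and $w\in W$. Since $e^{N(\kappa)}h=h$,
$$S_h=\{(\gamma\cdot\mathbf e(w),\ e^{N(w)}h):\gamma\in G,\ w\in W\},$$
where the dot denotes coordinatewise multiplication. The holomorphic automorphism
$$\Psi(t,v)=\bigl(t\cdot\mathbf e(-\lambda(v)),\ v\bigr)$$
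of $\mathbb C^r\times E$ therefore maps $S_h$ onto $G\times O$. Being a homeomorphism, it maps $\overline{S_h}$ onto the analytic set $X\times O\cong X\times W$.

The last assertion holds because $\Psi$ preserves the set $\{t_1\cdots t_r\ne0\}$ and $X\cap(\mathbb C^*)^r=G$. $\square$

## 5. Proof of the theorem

**Part 1.** By §3, $\overline S$ is the locally finite union of the sets $\overline{S_h}$. Each is analytic by Lemma 2, so $\overline S$ is analytic.

**Part 2.** The map $p$ is a restriction of the bundle projection, so it is holomorphic. Over a small ball $B\subset M$, a flat integral frame identifies $T$ with the closed subset $B\times\mathbb Z^d$ of $B\times\mathbb C^d$. Hence $p^{-1}(M)=T$.

**Part 3.** Choose one $h$ for each sheet, and write $G_h,X_h,W_h$ for the objects of §4. Let $Y_h\to X_h$ be the toric normalization given by (T). Lemma 2 provides a holomorphic map
$$\nu:\coprod_h\,Y_h\times W_h\longrightarrow\overline S .$$
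It is finite on each piece, and the images of the pieces form a locally finite family. So $\nu$ is finite.

The part of $\overline S$ where $t_1\cdots t_r\ne0$ is $S$. The sheets are disjoint, closed in $S$, and locally finite, so they are also open in $S$. Thus $\nu$ restricts to an isomorphism
$$\nu^{-1}(S)=\coprod_h G_h\times W_h\longrightarrow S$$
between dense open subsets. By (N), $\nu$ is the normalization of $\overline S$. Each $Y_h\times W_h$ is a normal toric variety, since $W_h$ is a vector space. This proves the theorem. $\blacksquare$

## 6. Two remarks

Neither remark is needed for the proof.

**The limit points.** Schnell's description of the boundary fibre [S1, Proposition 2], from which his proof starts, now follows as a corollary:

> A point $(0,v)$ lies in $\overline S$ if and only if $v=e^{N(z)}h$, where $z\in\mathbb C^r$, $h\in\mathbb Z^d$, and $N(a)h=0$ for some $a\in\mathbb Z_{>0}^r$.

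To see this, note that $\Psi$ fixes $\{0\}\times E$ pointwise. So the fibre of $\overline{S_h}$ over $0$ is $O=\{e^{N(z)}h:z\in\mathbb C^r\}$ if $0\in X$, and is empty otherwise.

If $a\in K\cap\mathbb Z_{>0}^r$, then $(s^{a_1},\dots,s^{a_r})\in G$ tends to $0$ as $s\to0$, so $0\in X$. Conversely, if $0\in X$, then some $\kappa\in K$ has all $\operatorname{Im}\kappa_j>0$. Since $K$ is defined over $\mathbb Q$, it contains $\operatorname{Im}\kappa$. It then contains a nearby positive rational vector, and hence a positive integral one.

**The role of integrality.** Take $r=1$, $d=3$ and $N_1(u_1,u_2,u_3)=(0,u_1,2u_2)$. Then
$$e^{iyN_1}(1,0,y^2)=(1,iy,0).$$
Letting $y\to\infty$ through the integers shows that the bound in Lemma 1 cannot be linear in general. Dividing both sides by $y$ shows that, for real $h$, bounded $v$ does not force bounded $h$. In the proof of Lemma 1, integrality enters only through the inequality $|A_1h\wedge\dots\wedge A_kh|\ge1$.
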